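\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tors}{\mathsf{t}}
\newcommand{\free}{\mathsf{f}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\proj}{\mathsf{proj}}
\DeclareMathOperator{\Fac}{\mathsf{Fac}}
\DeclareMathOperator{\cone}{\mathsf{cone}}
\DeclareMathOperator{\SFan}{\mathsf{SFan}}
\DeclareMathOperator{\TCone}{\mathsf{TCone}}

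\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title[Stability and Tits cones of indefinite type]{Stability over complete local rings and Tits cones of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a noncommutative minimal model of a compound Du Val singularity, stability is governed by a hyperplane arrangement cut out from the Tits cone of an extended Dynkin diagram. We prove a converse for arbitrary module finite algebras over complete local Noetherian rings: if the silting cones reachable from the algebra form an irreducible periodic arrangement of rank at least three, then this arrangement is finite or affine. In particular, no intersection arrangement of indefinite Kac--Moody type and rank at least three arises in this way. The main ingredient is a general obstruction to linear symmetries of convex regions in a silting fan.
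\end{abstract}

\maketitle

\section{Introduction}

The semistable modules of an algebra are usually too complicated to list, and most complete descriptions come from situations in which the walls in the space of stability parameters are the hyperplanes of a root system. Preprojective algebras are the basic example \cite{Miz,SY}. For the noncommutative minimal models of a compound Du Val (cDV) singularity, van Garderen \cite{vG} showed that the silting fan determines the stable modules for all parameters inside it, and identified this fan with one of the intersection arrangements of Iyama--Wemyss \cite{IWT}. Tomonaga \cite{Tom} has since obtained the same arrangements for projective morphisms whose closed fibre is an ADE cycle or a contraction of one.

All of these arrangements come from Dynkin or extended Dynkin diagrams, although their definition makes sense for any Kac--Moody root system. Tilting theory alone does not explain the restriction: the completed preprojective algebra of a wild graph has tilting ideals indexed by the whole Weyl group \cite{BIRS}. It is therefore natural to ask whether some singularity worse than cDV, or more generally some algebra which is finite over a complete local ring, has its stability governed by an indefinite root system. The known realisation results point towards flexibility. For instance, Aoki--Higashitani--Iyama--Kase--Mizuno realise every finite complete sign-coherent fan of rank two by a finite dimensional algebra \cite{AHIKM}.

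In this paper we show that the answer is negative from rank three onwards. We make no assumption on the dimension or characteristic of the base, and no homological assumption on the algebra. The first part of the paper proves a general statement about symmetries of silting fans, and the second part applies it to hyperplane arrangements.

\subsection{Symmetries of silting fans}

Let $\Lambda$ be a module finite algebra over a complete local Noetherian commutative ring $(R,\m)$; this includes all finite dimensional algebras. Its basic 2-term silting complexes span the \emph{chambers} of a fan $\SFan\Lambda$ in the vector space $V=\K_0(\proj\Lambda)\otimes\R$. We call $n=\dim V$ the \emph{rank}.

We say that $\Phi\in\GL(V)$ is \emph{hyperbolic} if there is an invariant decomposition
\[
  V=\R\theta_+\oplus V_0\oplus\R\theta_-,\qquad \Phi\theta_\pm=\lambda_\pm\theta_\pm,\qquad 0<\lambda_-<\lambda_+,
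\]
such that all eigenvalues on $V_0$ have modulus strictly between $\lambda_-$ and $\lambda_+$. We then write $d_\pm$ for the linear form which vanishes on $\R\theta_\pm\oplus V_0$ and takes the value $1$ on $\theta_\mp$. Our main technical result says that a convex region of the silting fan cannot carry two such symmetries in general position.

\begin{introthm}[Theorem \ref{thm:obstruction}]
Let $\Omega\subset|\SFan\Lambda|$ be an open convex cone which contains $[\Lambda]$ and whose closure contains no line. Let $G$ be a group of automorphisms of $\K_0(\proj\Lambda)$ preserving $\Omega$, and let $C\subset\overline\Omega$ be a chamber all of whose $G$-translates are chambers. If $\Phi\in G$ is hyperbolic and $\theta_++\theta_-$ lies in the interior of $C$, then
\[
  G\cdot\theta_+\subset\ker d_+\cup\ker d_-.
\]
\end{introthm}

The proof attaches a limiting dimension vector to each point of the orbit $G\cdot\theta_+$. We magnify the fan near a point at which the normalised length of this vector is almost minimal. In the magnified picture the limiting vectors are approximated by a piecewise linear map with boundedly many pieces, and this turns out to be incompatible with the curvature of $\partial\Omega$.

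\subsection{Results about hyperplane arrangements}

Write $\Sigma(\Lambda)$ for the subfan formed by the chambers reachable from $\Lambda$ by mutation, together with their faces. We call it an \emph{arrangement} if the hyperplanes spanned by its facets do not meet the interior of any of its chambers. Such fans belong to the Tits arrangements of Cuntz--M\"uhlherr--Weigel \cite{CMW}. Every chamber of an arrangement has a Dynkin diagram, and the arrangement is \emph{irreducible} if these diagrams are connected. It is \emph{periodic} if its linear symmetries have finitely many orbits on chambers.

The first restriction does not need periodicity.

\begin{introprop}[Proposition \ref{prop:locfin}]
If $\Sigma(\Lambda)$ is an irreducible arrangement, then each of its rays lies in finitely many chambers.
\end{introprop}

Combining this with Theorem \ref{thm:obstruction} gives the main result.

\begin{introthm}[Theorem \ref{thm:main}]
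Suppose that $\Sigma(\Lambda)$ is an irreducible periodic arrangement of rank at least three. Then either it is finite and fills $V$, or its support is
\[
  \{\theta\in V\mid \pair{\theta}{\delta}>0\}\cup\{0\}
\]
for an integral linear form $\delta$ which is bounded on the primitive generators of the rays.
\end{introthm}

The form $\delta$ plays the role of the imaginary root. For a maximal modification algebra of an isolated Gorenstein threefold singularity it is the rank, so under these hypotheses all modules in the mutation class have bounded rank (Proposition \ref{prop:ranks}).

For a generalised Cartan matrix $\Gamma$ and a set of vertices $J$, let $\TCone(\Gamma,J)$ denote the intersection of the Tits cone of $\Gamma$ with the coordinate subspace $\R^J$, viewed as a fan. The question above then has the following answer.

\begin{introthm}[Theorem \ref{thm:KM}]
Let $\Gamma$ be indecomposable and $|J|\geq3$. If $\TCone(\Gamma,J)$ is linearly isomorphic to $\Sigma(\Lambda)$ for some $\Lambda$, then $\Gamma$ is of finite or affine type. For symmetric $\Gamma$, such a $\Lambda$ exists if and only if $\Gamma$ is a Dynkin or extended Dynkin graph.
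\end{introthm}

Hence, among the intersection arrangements of connected graphs, the infinite ones of rank at least three that occur over a complete local ring are exactly those of extended Dynkin type, the types found for cDV singularities in \cite{IWT,vG}. The bound on the rank is sharp by Example \ref{ex:ranktwo}.

We do not know whether periodicity can be dropped from Theorem \ref{thm:main}. We also do not decide which finite and affine arrangements occur apart from those of type ADE.

\section{Silting cones and their symmetries}

By \cite[\S2.2]{vG}, which builds on a reduction theorem of Kimura \cite{Kim}, the silting fans of $\Lambda$ and $\Lambda/\m\Lambda$ are identified by an isomorphism of Grothendieck groups. In this section we can therefore work with a basic finite dimensional algebra $A$ over an arbitrary field.

We put $N=\K_0(\proj A)$ and $V=N\otimes\R$. A module $M$ has a class in the dual lattice $N^*\subset V^*$, given by $\pair{P}{M}=\dim\Hom_A(P,M)$. With $\rho=[A]$ this gives $\pair{\rho}{M}=\dim M$. An element of $V^*$ is \emph{effective} if it is nonnegative on the projective modules. We fix a norm on $V$ and the dual norm on $V^*$, and let $\GL(V)$ act on $V^*$ so that the pairing is invariant. The notation $a\lesssim b$ means $a\leq\mathrm{const}\cdot b$.

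\subsection{Torsion pairs and dimension vectors}

We recall some standard facts from \cite{AIR,DIJ,AsaWC}. Throughout, \emph{silting} means basic 2-term silting. If $T=T_1\oplus\ldots\oplus T_n$ is silting, then the classes $[T_i]$ form a basis of $N$ and span the chamber $\cone T$. Every facet of a chamber lies in exactly two chambers. There is a torsion pair
\[
  \cT_T=\{M\mid\Hom(T,M[1])=0\}=\Fac\HH^0T,\qquad \cF_T=\{M\mid\Hom(T,M)=0\},
\]
which determines $T$. Writing $\tors_TM$ for the torsion submodule of $M$ and $\free_TM$ for its torsion-free quotient, we have
\begin{equation}\label{eq:homs}
  \dim\Hom(T_i,M)=\pair{T_i}{\tors_TM},\qquad \dim\Hom(T_i,M[1])=-\pair{T_i}{\free_TM}.
\end{equation}
In particular, the class of a module in $\cT_T$ is nonnegative on $\cone T$. The class of a nonzero module in $\cF_T$ is nonpositive on $\cone T$, and negative on its interior.

For a 2-term complex of projectives $U$, let $KU=\HH^{-1}(\nu U)$, where $\nu$ is the Nakayama functor. If $U'$ is a second such complex, then Serre duality gives
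\begin{equation}\label{eq:serre}
  \Hom(U,(\HH^0U')[1])\simeq\Hom(U,U'[1])\simeq D\Hom(U',KU),
\end{equation}
where $D$ is the vector space dual.

\begin{lemma}\label{lem:norms}
Let $T$ be silting, let $g_i=[T_i]$, and let $c_1,\ldots,c_n\in N^*$ be the dual basis. Then
\[
  \dim\HH^0T_i\lesssim|g_i|,\qquad |c_i|\lesssim|g_i|,
\]
with constants depending only on $A$.
\end{lemma}
\begin{proof}
By \eqref{eq:homs} and \eqref{eq:serre} we have
\[
  \dim\HH^0T_i=\pair{g_i}{\tors_T(DA)},\qquad \dim KT_i=-\pair{g_i}{\free_TA}.
\]
Both are $\lesssim|g_i|$, since the subquotients of $A$ and $DA$ have finitely many classes. The simple object of the heart of $T$ which is dual to $T_i$ has class a positive integer multiple of $c_i$. By \cite[Lemma 3.14]{AsaSB} it is either a quotient of $\HH^0T_i$ or the shift of a submodule of $KT_i$, and the second bound follows.
\end{proof}

\begin{lemma}\label{lem:recip}
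Let $G\subset\GL(N)$ be a subgroup, and let $C$ be a chamber all of whose $G$-translates are chambers. Then $\|u^{-1}\|\lesssim\|u\|\lesssim\|u^{-1}\|$ for all $u\in G$.
\end{lemma}
\begin{proof}
If $C$ has generators $g_i$ with dual basis $c_i$, then $uC$ has generators $ug_i$ with dual basis $uc_i$. The norm of $u$ on $V^*$ is $\|u^{-1}\|$, so Lemma \ref{lem:norms} gives
\[
  \|u^{-1}\|\lesssim\max_i|uc_i|\lesssim\max_i|ug_i|\lesssim\|u\|.
\]
The other inequality is obtained by replacing $u$ with $u^{-1}$.
\end{proof}

\subsection{Limiting dimension vectors}

For each silting complex $T$ we define a map $L_T\colon V\to V^*$ by its values on the basis $[T_j]$:
\begin{equation}\label{eq:defL}
  \pair{T_j}{L_T(x)}=\max\{-\pair{x}{Q}\mid Q\text{ is a quotient of }\HH^0T_j\}.
\end{equation}
This map is continuous, positively homogeneous and piecewise linear. Up to conventions, its coordinates are support functions of Harder--Narasimhan polytopes \cite{BKT}, or tropical $F$-polynomials \cite{Fei}. The interpretation of these functions as dimensions of Hom spaces, which we use in the next proof, also goes back to these works.

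\begin{prop}\label{prop:L}
Let $x$ lie in the closure of $|\SFan A|$, and let $T,T'$ be silting.
\begin{enumerate}
\item $L_T(x)$ is effective, and $\pair{x}{L_T(x)}\leq0$.
\item Suppose $\cT_{T'}\subset\cT_T$. Then $L_{T'}(x)$ is nonnegative on $\cone T$. The difference $L_T(x)-L_{T'}(x)$ is effective, nonnegative on $\cone T$, and nonpositive on $\cone T'$.
\end{enumerate}
\end{prop}
\begin{proof}
By continuity we may assume that $x=\sum_ix_i[S_i]$, with $S$ silting and $x_i\geq0$. If $Q$ is a quotient of $\HH^0T_j$, then $\free_SQ$ is a quotient of $\free_S\HH^0T_j$ by a module in $\cF_S$, so that
\[
  -\pair{x}{Q}\leq-\pair{x}{\free_SQ}\leq-\pair{x}{\free_S\HH^0T_j}.
\]
The maximum in \eqref{eq:defL} is therefore attained at $\free_S\HH^0T_j$. By \eqref{eq:homs} and \eqref{eq:serre} it equals
\[
  \sum_ix_i\dim\Hom(S_i,(\HH^0T_j)[1])=\sum_ix_i\pair{T_j}{\tors_TKS_i}.
\]
Hence $L_T(x)=\sum_ix_i[\tors_TKS_i]$. Because $S$ is silting, \eqref{eq:serre} shows that $KS_i$ lies in $\cF_S$. So do its submodules, and this proves (1). For (2), note that $\tors_{T'}KS_i$ lies in $\cT_T$, and is a submodule of $\tors_TKS_i$ with quotient in $\cT_T\cap\cF_{T'}$.
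\end{proof}

We say that $T$ lies \emph{above $\theta$ at height $t>0$} if $\theta+t\rho$ is in the interior of $\cone T$. We call $\theta$ \emph{visible} if there are silting complexes above it at arbitrarily small heights.

\begin{lemma}\label{lem:limit}
Let $\theta$ be visible, and let $T,T'$ lie above $\theta$ at heights $t\geq t'$.
\begin{enumerate}
\item We have $\cT_{T'}\subset\cT_T$. If $T'\not\simeq T$, then $L_T(\theta)\neq0$.
\item The limit $W(\theta)=\lim_{t'\to0}L_{T'}(\theta)$ exists and is effective.
\item Both $W(\theta)$ and $L_T(\theta)-W(\theta)$ are nonnegative on $\cone T$ and nonpositive on $\theta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonzero module $M\in\cT_{T'}\cap\cF_T$ would satisfy
\[
  0\leq\pair{\theta+t'\rho}{M}\leq\pair{\theta+t\rho}{M}<0,
\]
so $\cT_{T'}\subset\cT_T$. Suppose that $L_T(\theta)=0$. Then the module $Q=\free_{T'}\HH^0T_j$ satisfies $\pair{\theta}{Q}\geq0$ as well as $\pair{\theta+t'\rho}{Q}\leq0$, and so is zero. It follows that $\HH^0T\in\cT_{T'}$, whence $\cT_T=\cT_{T'}$ and $T\simeq T'$.

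(2) By (1) and Proposition \ref{prop:L}, the value of $L_{T'}(\theta)$ on any projective module is nonnegative and decreases as $t'$ decreases.

(3) Take the limit in Proposition \ref{prop:L}, using that $\theta+t'\rho\in\cone T'$.
\end{proof}

\subsection{An obstruction to symmetry}

In this subsection $\Omega\subset|\SFan A|$ is an open convex cone which contains $\rho$ and whose closure contains no line. We are given a subgroup $G\subset\GL(N)$ preserving $\Omega$, and a chamber $C\subset\overline\Omega$ such that for each $u\in G$
\[
  uC=\cone T(u)
\]
for a silting complex $T(u)$. Finally, $\Phi\in G$ is hyperbolic, with $\theta_++\theta_-$ in the interior of $C$. As $\det\Phi=\pm1$, we have $\lambda_-<1<\lambda_+$.

For every $x\in V$ there are limits
\begin{equation}\label{eq:limits}
  \lambda_+^{-k}\Phi^kx\to\pair{x}{d_-}\theta_+,\qquad \lambda_-^{k}\Phi^{-k}x\to\pair{x}{d_+}\theta_-\qquad(k\to\infty).
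\end{equation}
Taking $x=\theta_++\theta_-$ shows that $\theta_\pm\in\overline\Omega$. Since $\overline\Omega$ contains no line, \eqref{eq:limits} then shows that $d_\pm$ are nonnegative on $\overline\Omega$, and hence positive on $\Omega$. For $u\in G$ we may therefore set
\[
  h_u=\pair{u^{-1}\rho}{d_+}>0,\qquad \rho_u=u^{-1}\rho/h_u.
\]
If $u=w\Phi^k$ with $w\in G$ fixed, then $h_u\to\infty$ and $\rho_u\to\theta_-$ as $k\to\infty$. Moreover, $u(x+\rho_u)=ux+\rho/h_u$, so that
\begin{equation}\label{eq:above}
  x+\rho_u\in\operatorname{int}C\quad\Longrightarrow\quad T(u)\text{ lies above }ux\text{ at height }1/h_u.
\end{equation}

\begin{lemma}\label{lem:direction}
For each $w\in G$ the point $w\theta_+$ is visible, and $W(w\theta_+)\in\R_{\geq0}\cdot wd_+$.
\end{lemma}
\begin{proof}
By \eqref{eq:above}, the complexes $T(w\Phi^k)$ with $k\gg0$ lie above $w\theta_+$, at heights tending to zero. Put $\beta=w^{-1}W(w\theta_+)$. By Lemma \ref{lem:limit} we have $\pair{\theta_+}{\beta}\leq0$, and $\beta$ is nonnegative on $\Phi^kC$ for $k\gg0$. For $v$ in a fixed small ball around $0$ in $V_0$, the points $\theta_++\theta_-\pm v$ lie in $C$, and thus
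\[
  |\pair{\Phi^kv}{\beta}|\leq\lambda_+^k\pair{\theta_+}{\beta}+\lambda_-^k\pair{\theta_-}{\beta}.
\]
This forces $\pair{\theta_+}{\beta}=0$ and $\pair{\theta_-}{\beta}\geq0$. It also bounds the norm of $\beta|_{V_0}$ by a constant multiple of $\lambda_-^k\|\Phi^{-k}|_{V_0}\|$, which tends to zero.
\end{proof}

\begin{theorem}\label{thm:obstruction}
In the above setting, $G\cdot\theta_+\subset\ker d_+\cup\ker d_-$.
\end{theorem}
\begin{proof}
Suppose that $d_+$ and $d_-$ are both nonzero, and hence positive, on some $\eta_0\in G\cdot\theta_+$. Choose bounded neighbourhoods $U_\pm$ of $\theta_\pm$ such that the closure of $U_++U_-$ lies in the interior of $C$, and call $u\in G$ \emph{admissible} if $\rho_u\in U_-$. All implied constants below depend only on $A,\Omega,C,\Phi$ and $U_\pm$.

\emph{Step 1: two estimates.} Let $u$ be admissible. For all $x$ in a fixed ball around $0$ the vectors $u^{-1}\rho\pm u^{-1}x$ lie in $\Omega$. Because $\overline\Omega$ contains no line, this implies $\|u^{-1}\|\lesssim|u^{-1}\rho|\lesssim h_u$. By Lemma \ref{lem:recip} we obtain
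\begin{equation}\label{eq:size}
  \|u\|\lesssim h_u.
\end{equation}
Next, suppose that $\beta\in V^*$ is nonnegative on $C$ and that $\pair{x}{\beta}\leq0$ for some $x\in U_+$. As $x+\rho_u$ lies in a fixed compact subset of the interior of $C$,
\begin{equation}\label{eq:trans}
  |\beta|\lesssim\pair{x+\rho_u}{\beta}\leq\pair{\rho_u}{\beta}=\pair{\rho}{u\beta}/h_u.
\end{equation}

\emph{Step 2: there are boundedly many linear pieces.} For admissible $u$, define
\[
  \ell_u(x)=u^{-1}L_{T(u)}(ux).
\]
Let $g_1,\ldots,g_n$ be the primitive generators of $C$, and number the summands of $T(u)$ so that $[T(u)_j]=ug_j$. Then $\pair{g_j}{\ell_u(x)}$ is the maximum of $-\pair{x}{q}$ over the vectors $q=u^{-1}[Q]$, where $Q$ is a quotient of $\HH^0T(u)_j$. Each of these vectors lies in $N^*$ and is nonnegative on $C$. If $q$ attains the maximum at a point $x\in U_+$, then comparison with $Q=0$ gives $\pair{x}{q}\leq0$. By \eqref{eq:trans}, Lemma \ref{lem:norms} and \eqref{eq:size},
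\[
  |q|\lesssim\dim Q/h_u\lesssim\|u\|/h_u\lesssim1.
\]
Hence there is a finite set $\cQ\subset N^*$, independent of $u$ and $j$, which contains every maximiser at every point of $U_+$.

In particular, $\ell_u(\theta_+)$ takes only finitely many values. None of them is zero: for $k\gg0$ the complex $T(u\Phi^k)$ lies above $u\theta_+$ at a smaller height than $T(u)$, and differs from $T(u)$ because $\Phi$ has infinite order, so Lemma \ref{lem:limit}(1) applies. There is thus a constant $c_0>0$ such that
\begin{equation}\label{eq:lower}
  |\ell_u(\theta_+)|\geq c_0\quad\text{for all admissible }u.
\end{equation}

Let $X=\R_{>0}\cdot G\theta_+$. By \eqref{eq:limits}, suitable positive multiples of the points $\Phi^k\eta_0$ converge to $\theta_+$. We can therefore fix $\eta\in X\cap U_+$ with $\pair{\eta}{d_\pm}>0$, so close to $\theta_+$ that for all $q,q'\in\cQ$
\[
  \pair{\theta_+}{q}<\pair{\theta_+}{q'}\quad\Longrightarrow\quad\pair{\eta}{q}<\pair{\eta}{q'}.
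\]
Every maximiser at $\eta$ is then also a maximiser at $\theta_+$, and consequently
\begin{equation}\label{eq:additive}
  \ell_u(\theta_++\eta)=\ell_u(\theta_+)+\ell_u(\eta)\quad\text{for all admissible }u.
\end{equation}

\emph{Step 3: the choice of $u$.} Consider the number
\[
  \mu=\inf_{\theta\in X}\frac{\pair{\rho}{W(\theta)}}{|\theta|}\geq0.
\]
Given $\varepsilon>0$, choose $\theta=w\theta_+$ with $\pair{\rho}{W(\theta)}<(\mu+\varepsilon)|\theta|$. Then choose a silting complex $S$ above $\theta$, at some height $t$, such that
\[
  \pair{\rho}{L_S(\theta)}<(\mu+\varepsilon)|\theta|.
\]
Let $u=w\Phi^k$, and let $x$ be either $\theta_+$ or $\eta$. With $s_k=\lambda_+^k\pair{x}{d_-}$ we have $ux/s_k\to\theta$. So for $k$ large, $u$ is admissible, $S$ lies above $ux$ at height $s_kt>1/h_u$, and $\pair{\rho}{L_S(ux)}<(\mu+\varepsilon)|ux|$ by continuity of $L_S$. By \eqref{eq:above}, the complex $T(u)$ lies above $ux$ at height $1/h_u$. Lemma \ref{lem:limit}(1) and Proposition \ref{prop:L}(2) now give
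\[
  \pair{\rho}{L_{T(u)}(ux)}\leq\pair{\rho}{L_S(ux)}<(\mu+\varepsilon)|ux|\leq\pair{\rho}{W(ux)}+\varepsilon|ux|,
\]
where the last inequality holds because $ux\in X$. By Lemma \ref{lem:limit}(3), the estimate \eqref{eq:trans} applies to $\beta=\ell_u(x)-u^{-1}W(ux)$. Together with \eqref{eq:size} it yields
\begin{equation}\label{eq:close}
  |\ell_u(x)-u^{-1}W(ux)|\lesssim\varepsilon|ux|/h_u\lesssim\varepsilon\qquad\text{for }x\in\{\theta_+,\eta\}.
\end{equation}

\emph{Step 4: the contradiction.} By Lemma \ref{lem:direction} we have $u^{-1}W(u\theta_+)=\alpha d_+$ with $\alpha\geq0$. By the same lemma $u^{-1}W(u\eta)$ is a nonnegative multiple of a $G$-translate of $d_+$, and is therefore nonnegative on $\overline\Omega$. The point $z=\theta_++\eta$ lies in $\overline\Omega$, so Proposition \ref{prop:L}(1) applies to $uz$. Using \eqref{eq:additive} and \eqref{eq:close} we find
\[
  0\geq\pair{z}{\ell_u(z)}=\pair{z}{\ell_u(\theta_+)}+\pair{z}{\ell_u(\eta)}\geq\alpha\pair{\eta}{d_+}-O(\varepsilon).
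\]
On the other hand, $\alpha|d_+|\geq c_0-O(\varepsilon)$ by \eqref{eq:lower} and \eqref{eq:close}. The positive numbers $c_0$ and $\pair{\eta}{d_+}$ were fixed before $\varepsilon$, so these two inequalities are incompatible for small $\varepsilon$.
\end{proof}

\section{Application to hyperplane arrangements}

We return to a module finite algebra $\Lambda$, and write $\Sigma=\Sigma(\Lambda)$. As before we compute in the finite dimensional algebra $A=\Lambda/\m\Lambda$, which we may take to be basic.

We first show that an irreducible arrangement is locally finite away from the origin. A periodic arrangement of rank three then gives rise to a closed surface with a convex projective structure, to which Theorem \ref{thm:obstruction} can be applied. The general case follows by intersecting with coordinate subspaces, and we end with the consequences for Kac--Moody root systems and for singularities.

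\subsection{Local finiteness}

Assume that $\Sigma$ is an arrangement, and call the hyperplanes spanned by its facets \emph{walls}. Let $C$ be a chamber with primitive generators $g_1,\ldots,g_n$ and dual basis $c_1,\ldots,c_n$. Its neighbour $C^i$ across the wall $\ker c_i$ is obtained by replacing $g_i$ with a vector
\begin{equation}\label{eq:exchange}
  g_i'=-g_i+\sum_{j\neq i}a_{ij}g_j,\qquad a_{ij}\in\Z.
\end{equation}
The dual basis of $C^i$ consists of $-c_i$ and the forms $c_j+a_{ij}c_i$ for $j\neq i$. As $\ker c_j$ does not cut $C^i$, we have $a_{ij}\geq0$. The next lemma collects facts which are familiar from the theory of Weyl groupoids, see \cite{CMW}; we include the short proofs.

\begin{lemma}\label{lem:arr}
The following hold.
\begin{enumerate}
\item The support $|\Sigma|$ is convex.
\item $a_{ij}=0$ if and only if $a_{ji}=0$.
\item If $a_{ik}=0$, then the relation \eqref{eq:exchange} for $i$ is the same at $C$ and at $C^k$.
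\end{enumerate}
\end{lemma}
\begin{proof}
(1) Join two chambers $C,C'$ by a sequence of mutations. Every wall which separates them contains one of the facets crossed, so there are finitely many such walls. A generic segment from $C$ to $C'$ leaves each chamber through the interior of a facet lying on one of these walls, and so it is covered by finitely many chambers. Those chambers are on the same side as $C$ of all other walls, and hence belong to a finite set which does not depend on the segment. By taking limits, every segment from $C$ to $C'$ lies in $|\Sigma|$.

(2) The form $c_i+a_{ji}c_j$ defines a wall of $C^j$. If $a_{ij}=0$, its values on the generators $g_i'$ and $g_j$ of $C^i$ are $-1$ and $a_{ji}$. Since the wall does not cut $C^i$, we must have $a_{ji}=0$.

(3) Let $F$ be the face spanned by the $g_j$ with $j\neq i,k$. By (2), the coefficients $a_{ik}$ and $a_{ki}$ vanish at each of $C$, $C^i$ and $C^k$. Thus $(C^i)^k$ and $(C^k)^i$ both contain $F$, and modulo the span of $F$ both are generated by $-g_i$ and $-g_k$. Their interiors therefore meet, so they coincide. The new generator of $(C^k)^i$ is then $g_i'$.
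\end{proof}

The \emph{Dynkin diagram} of $C$ is the graph on $\{1,\ldots,n\}$ with an edge between $i$ and $j$ when $a_{ij}\neq0$. By Lemma \ref{lem:arr}, a partition of the vertices into two sets with no edges between them persists under mutation. So if one chamber has a connected diagram then all do, and in this case $\Sigma$ is \emph{irreducible}.

\begin{prop}\label{prop:locfin}
If $\Sigma$ is an irreducible arrangement, then each of its rays lies in finitely many chambers. Consequently $|\Sigma|\setminus\{0\}$ is open, and $\Sigma$ is locally finite on it.
\end{prop}
\begin{proof}
Fix a ray, and number the generators of each chamber containing it so that the ray is spanned by $g_1$. Let $S_d\subset N^*$ be the set of all forms $c_j(C)$, where $C$ is such a chamber and $j$ has distance at most $d$ from $1$ in the diagram of $C$. The set $S_0$ is finite by Lemma \ref{lem:norms}; this can also be read off from Asai's interval neighbourhoods \cite{AsaIN}.

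Suppose that $S_d$ is finite. Let $k$ have distance $d+1$ from $1$ in the diagram of $C$, and choose a shortest path $1=j_0,\ldots,j_d=j,k$. The vertex $k$ is not adjacent to $j_0,\ldots,j_{d-1}$, so by Lemma \ref{lem:arr}(3) the path $j_0,\ldots,j_d$ is still present in the diagram of $C^k$. As $C^k$ also contains the ray,
\[
  a_{kj}\,c_k(C)=c_j(C^k)-c_j(C)\in S_d-S_d.
\]
Since $a_{kj}\geq1$, this leaves finitely many possibilities for $c_k(C)$, and so $S_{d+1}$ is finite. By irreducibility $S_{n-1}$ contains the whole dual basis of every chamber through the ray, which proves the first statement.

The chambers containing a nonzero cone $F$ now define a finite fan in $V/\R F$ in which each facet lies in two chambers. Such a fan is complete, so these chambers cover a neighbourhood of the relative interior of $F$.
\end{proof}

The definition of periodicity does not mention the lattice $N$, and the following lemma shows that this makes no difference.

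\begin{lemma}\label{lem:lattice}
If $\Sigma$ is an irreducible periodic arrangement, then its stabiliser in $\GL(N)$ has finitely many orbits on chambers.
\end{lemma}
\begin{proof}
Fix a chamber $C$, and let a linear symmetry send it to $\tilde C$ by $g_i\mapsto t_i\tilde g_i$, with $t_i>0$. Comparing the relations \eqref{eq:exchange} gives $\tilde a_{ij}=a_{ij}t_j/t_i$. These are nonnegative integers with $\tilde a_{ij}\tilde a_{ji}=a_{ij}a_{ji}$. As the diagram is connected, there are only finitely many possibilities for the tuple of ratios $t_j/t_i$. If two symmetries give the same tuple, then a positive multiple of their quotient maps one basis of $N$ to another, so the two images of $C$ lie in one orbit of the stabiliser in $\GL(N)$.
\end{proof}

\subsection{Convex cones of rank three}

We use two classical results on closed surfaces. By a theorem of Benz\'ecri, see also \cite{Mil}, a closed surface with an affine structure has Euler characteristic zero. The second result goes back to Kuiper and Benz\'ecri.

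\begin{theorem}[{\cite[Theorem 3.2]{Gol}}]\label{thm:goldman}
Let $\Omega\subset\R^3$ be an open convex cone whose closure contains no line. Let $G\subset\SL_3(\R)$ act freely and properly discontinuously on the disc $\Delta=\Omega/\R_{>0}$, with quotient a closed surface of negative Euler characteristic. Then $\Delta$ is strictly convex, every nontrivial element of $G$ is hyperbolic, and the pairs of attracting and repelling fixed points of these elements are dense in $\partial\Delta\times\partial\Delta$.
\end{theorem}

The next proposition does not require the fan to be an arrangement.

\begin{prop}\label{prop:rankthree}
Let $A$ have rank three, and let $\Omega\subset V\setminus\{0\}$ be an open convex cone containing $\rho$. Suppose that $\Omega\cup\{0\}$ is the support of a subfan of $\SFan A$ which is locally finite on $\Omega$, and whose stabiliser in $\GL(N)$ has finitely many orbits on chambers. Then $\Omega$ is a halfspace bounded by a rational plane.
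\end{prop}
\begin{proof}
Let $G\subset\SL(N)$ be a torsion-free subgroup of finite index in the stabiliser. It acts freely, properly discontinuously and cocompactly on the triangulated disc $\Delta=\Omega/\R_{>0}$. The quotient is a closed surface of Euler characteristic $\chi\leq0$.

Suppose that $\chi<0$. Then $\overline\Omega$ is not a halfspace, because the surface has no affine structure. Nor is it a wedge between two planes, because $G$ would then be virtually solvable. So $\overline\Omega$ contains no line, and Theorem \ref{thm:goldman} applies. It provides a hyperbolic $\Phi\in G$ whose axis meets the interior of a chamber $C$, and after rescaling $\theta_++\theta_-$ lies in that interior. It also provides $\Psi\in G$ whose attracting and repelling points are different from those of $\Phi$. For large $k$, the point $\eta=\Psi^k\theta_+$ is not proportional to $\theta_+$ or $\theta_-$. The forms $d_\pm$ support $\overline\Omega$ at $\theta_\pm$, so strict convexity gives $\pair{\eta}{d_\pm}>0$. This contradicts Theorem \ref{thm:obstruction}.

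Hence $\chi=0$, and we may assume that $G\simeq\Z^2$. Lemma \ref{lem:recip}, applied to the powers of $u\in G$, shows that $u$ and $u^{-1}$ have the same spectral radius $r$. If $r>1$, then the eigenvalues of $u$ have the distinct moduli $r,1,r^{-1}$, so they are real and the middle one is $\pm1$. The centraliser of $u$ in $\GL(N)$ then embeds into the product of $\{\pm1\}$ with the unit group of a real quadratic field, and cannot contain $\Z^2$. So $r=1$, and all eigenvalues are roots of unity. After passing to a subgroup of finite index, $G$ is unipotent.

Let $E$ be the largest linear subspace of $\overline\Omega$. If $u\in G$ satisfies $(u-1)^2=0$ on $V/E$, then for $x\in\Omega$ the image of $\overline\Omega$ in $V/E$ contains $x+k(u-1)x$ for all $k\in\Z$. This image contains no line, so $u$ acts trivially on $V/E$.

There does exist $u\neq1$ in $G$ with $(u-1)^2=0$. Indeed, if $1+Y\in G$ has $Y^2\neq0$, then every element of $G$ is of the form $1+sY+tY^2$ with $s,t\in\Q$, and the homomorphism $s\colon\Z^2\to\Q$ has a nontrivial kernel. It follows that $E\neq0$. Then $\dim V/E\leq2$, and so all of $G$ acts trivially on $V/E$.

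In particular, there is a $G$-invariant form $\delta$ which is positive on $\Omega$. If $\delta'$ were a second, independent, invariant form, then $\delta'/\delta$ would be a continuous function on the compact surface $\Delta/G$ without a maximum. So the invariant forms make up a line, which is rational because $G\subset\GL(N)$. Hence $\dim V/E=1$ and $\Omega=\{\delta>0\}$.
\end{proof}

\subsection{Periodic arrangements of any rank}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Suppose that $\Sigma$ is an irreducible periodic arrangement of rank $n\geq3$. Then either $\Sigma$ is finite and $|\Sigma|=V$, or
\[
  |\Sigma|=\{\theta\in V\mid\pair{\theta}{\delta}>0\}\cup\{0\}
\]
for some $\delta\in N^*$ which is bounded on the primitive generators of the rays.
\end{theorem}
\begin{proof}
If $|\Sigma|=V$, then $\Sigma$ is finite by Proposition \ref{prop:locfin} and compactness of the sphere. Otherwise, Lemma \ref{lem:arr}(1) and Proposition \ref{prop:locfin} show that $\Omega=|\Sigma|\setminus\{0\}$ is an open convex cone. Let $G$ be the stabiliser of $\Sigma$ in $\GL(N)$, which has finitely many orbits on cones by Lemma \ref{lem:lattice}.

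Let $P_1,\ldots,P_n$ be the indecomposable projective $A$-modules. For a set $J$ of three indices, write $\bigoplus_{j\in J}P_j=eA$, and let $V_J\subset V$ be the span of the $[P_j]$ with $j\in J$. This subspace is an intersection of walls. So the cones of $\Sigma$ inside $V_J$ form a fan $\Sigma_J$ with support $(\Omega\cap V_J)\cup\{0\}$, which is locally finite away from the origin.

We claim that $\Sigma_J$ is a subfan of $\SFan(eAe)$. Let $U$ be an indecomposable summand of a silting complex $T$ with $[U]\in V_J$, and let $S$ be the simple top of $P_i$ for some $i\notin J$. As $S$ lies in $\cT_T$ or in $\cF_T$, one of $\Hom(U,S)$ and $\Hom(U,S[1])$ vanishes. Because $\pair{U}{S}=0$, both vanish. Hence the terms of a minimal representative of $U$ are sums of the $P_j$ with $j\in J$, and $U$ comes from $eAe$. A 2-term presilting complex over $eAe$ with three distinct indecomposable summands is silting, which proves the claim.

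An element of $G$ which maps one chamber of $\Sigma_J$ to another preserves their common span $V_J$. The lattice symmetries of $\Sigma_J$ therefore have finitely many orbits on chambers. By Proposition \ref{prop:rankthree}, $\Omega\cap V_J$ is a halfspace with rational boundary.

Let $E$ be the largest linear subspace of $\overline\Omega$. It contains a plane in each $V_J$, so it meets the span of any two classes $[P_i],[P_j]$ nontrivially. The images of these classes in $V/E$ are thus pairwise dependent, and $\dim V/E\leq1$. Hence $\Omega=\{\delta>0\}$ for a linear form $\delta$. Its values on the $[P_i]$ are positive, and their ratios are rational by the above, so we may take $\delta$ to be primitive in $N^*$. Then $G$ fixes $\delta$. As $G$ has finitely many orbits on rays, $\delta$ takes finitely many values on their primitive generators.
\end{proof}

\subsection{Kac--Moody types and singularities}

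Let $\Gamma$ be a generalised Cartan matrix, not necessarily symmetrisable, with simple roots $\alpha_i$ and Weyl group $W_\Gamma$. The group acts on the space $\R^\Gamma$ dual to the span of the $\alpha_i$, and the translates of the faces of the positive orthant form a fan supported on the Tits cone \cite[\S3.12]{Kac}. Following \cite{IWT}, for a set of vertices $J$ we let $\TCone(\Gamma,J)$ be the subfan of cones which lie in the coordinate subspace $\R^J$.

\begin{theorem}\label{thm:KM}
Let $\Gamma$ be indecomposable and $|J|\geq3$. If $\TCone(\Gamma,J)$ is linearly isomorphic to $\Sigma(\Lambda)$ for a module finite algebra $\Lambda$ over a complete local Noetherian ring, then $\Gamma$ is of finite or affine type. For symmetric $\Gamma$ the converse holds as well.
\end{theorem}
\begin{proof}
We identify $\Sigma$ with $\TCone(\Gamma,J)$ and check the hypotheses of Theorem \ref{thm:main}. Every wall is the intersection of $\R^J$ with the hyperplane of a real root, and no real root changes sign on a cone of the fan. So $\Sigma$ is an arrangement.

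Each chamber is a $W_\Gamma$-translate of one of the finitely many faces of the positive orthant. An element of $W_\Gamma$ which maps one chamber to another preserves $\R^J$, and so is a symmetry of $\Sigma$. Hence $\Sigma$ is periodic.

Let $C$ be the positive orthant of $\R^J$, and suppose that $i,j\in J$ are joined in $\Gamma$ by a path with no other vertex in $J$. Applying the simple reflections along this path to $\alpha_i$ gives a real root whose restriction to $\R^J$ is $px_i+qx_j$ with $p,q>0$. If $i$ and $j$ were not adjacent in the diagram of $C$, then the new generator of $C^i$ would have $x_i<0$ and $x_j=0$, and this root would change sign on $C^i$. Since $\Gamma$ is connected, it follows that $\Sigma$ is irreducible.

By Theorem \ref{thm:main}, the closure of the Tits cone contains a line. Suppose that $\Gamma$ is indefinite. By \cite[Theorem 4.3]{Kac}, the vectors $\alpha=\sum_ik_i\alpha_i$ with $k_i>0$ and $\pair{\alpha}{\alpha_i^\vee}<0$ for all $i$ form a nonempty open set. For such $\alpha$ and any $w\in W_\Gamma$, induction on the length of $w$ shows that $w\alpha-\alpha$ is a nonnegative combination of simple roots. So each of these $\alpha$ is nonnegative on the Tits cone, and therefore vanishes on every line in its closure. This is impossible for an open set of linear forms.

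Conversely, if $\Gamma$ is a Dynkin or extended Dynkin graph, then by \cite{IWT} the fan $\TCone(\Gamma,J)$ is realised by the contracted preprojective algebra $e_J\Pi_\Gamma e_J$. This is finite dimensional in the first case, and after completion it is finite over a Du Val singularity in the second; see also \cite[\S3.2]{vG}.
\end{proof}

For the algebras attached to threefold singularities, the form $\delta$ has a concrete meaning.

\begin{prop}\label{prop:ranks}
Let $R$ be a complete local isolated Gorenstein threefold singularity, and let $M$ be a basic maximal modifying module such that $\Lambda=\End_R(M)$ satisfies the hypotheses of Theorem \ref{thm:main}. Then $|\Sigma|\setminus\{0\}$ is the halfspace of vectors of positive rank, and the iterated mutations of $M$ have bounded rank.
\end{prop}
\begin{proof}
By \cite[Theorem 4.17 and \S6]{IWM}, the chambers of $\Sigma$ are the cones of the tilting modules $\Hom_R(M,M')$, where $M'$ runs over the iterated mutations of $M$. The linear form on $V$ defined by $[\Hom_R(M,M_i)]\mapsto\rk M_i$ takes the value $\rk M'_i>0$ on each summand $\Hom_R(M,M'_i)$. Thus $|\Sigma|\neq V$, and this form is a positive multiple of the form $\delta$ in Theorem \ref{thm:main}.
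\end{proof}

We end with two examples. The first shows that the bound on the rank is needed, and the second shows that Theorem \ref{thm:KM} does not follow from the elementary estimates alone.

\begin{example}\label{ex:ranktwo}
Let $A$ be the radical square zero algebra with two vertices and $m\geq3$ arrows in each direction. In both quadrants of mixed sign, its silting fan agrees with that of an $m$-Kronecker quiver. The rays of $\Sigma(A)$ are therefore spanned by the sequence $(g_k)_{k\in\Z}$ with
\[
  g_0=[P_1],\qquad g_1=[P_2],\qquad g_{k-1}+g_{k+1}=mg_k.
\]
This is the Tits cone of the indefinite matrix $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$. The orbit of $\theta_+$ lies on the two boundary rays, in agreement with Theorem \ref{thm:obstruction}.
\end{example}

\begin{example}
The Weyl group of the symmetrisable matrix
\[
  \Gamma=\begin{pmatrix}2&-1&0\\-2&2&-1\\0&-3&2\end{pmatrix}
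\]
is the triangle group of type $(2,4,6)$, and its chambers tile the light cone of a Lorentzian form. Every ray lies in at most twelve chambers, so Proposition \ref{prop:locfin} does not exclude this fan. The invariant form makes $\|w\|$ and $\|w^{-1}\|$ comparable for all $w\in W_\Gamma$, so Lemma \ref{lem:recip} does not exclude it either. By Theorem \ref{thm:KM}, it is nevertheless not the fan $\Sigma(\Lambda)$ of any module finite algebra over a complete local ring.
\end{example}

\end{document}
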